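\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\B{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cH{\mathcal H}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\M{\mathrm M}
\newcommand\vol[1]{\Bigl|\bigcup#1\Bigr|}
\newcommand\per[1]{P\Bigl(\bigcup#1\Bigr)}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\dive{div}

\title{The constant in the Vitali lemma for the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
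Weigt proved that the perimeter of a union of balls in $\R^d$ is at most an unspecified dimensional constant times the perimeter of a disjoint subfamily.
We show that Vitali's constant $3^d$ suffices for finite families.
Up to absolute factors, the best constant lies between the best constants of the classical Vitali lemma in dimensions $d-2$ and $d$.

If the selected balls may overlap $k$ times, where $k\leq2^{d-1}$ and $k/d^2\to\infty$, then the best constant is $(1+o(1))2^{d-1}/k$.
In the form of the lemma that is used for maximal functions it is exactly $2^{d-1}$.
We also treat infinite families and general convex bodies.
\end{abstract}

\section{Introduction and main results}

The finite form of the Vitali covering lemma comes with an explicit constant.

\begin{theorem}[Vitali]
\label{thm_vitali}
Every finite set $\B$ of balls in $\R^d$ has a subset $\cS$ of pairwise disjoint balls with $|\bigcup\B|\leq3^d|\bigcup\cS|$.
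\end{theorem}

Weigt found a counterpart for the perimeter.

\begin{theorem}[{\cite[Theorem~1.2]{Weigt}}]
\label{thm_weigt}
For every $d$ there is a $C_d<\infty$ such that every set $\B$ of balls in $\R^d$ with bounded radii has a subset $\cS$ of pairwise disjoint balls with $P(\bigcup\B)\leq C_dP(\bigcup\cS)$.
\end{theorem}

We write $|E|$ for the Lebesgue measure of $E$ and $P(E)=\cH^{d-1}(\partial_*E)$ for its perimeter, where $\partial_*E$ is the set of points at which $E$ has neither density $0$ nor density $1$.
A ball has positive radius and is either open or closed.
We call a family of sets \emph{separated} if their closures are pairwise disjoint.
The constants implied by $\lesssim$ are absolute; in particular they do not depend on $d$.

The proof of Theorem~\ref{thm_weigt} combines the Besicovitch covering theorem with a level set estimate from \cite{WeigtChar}, applied at density $(7/16)^d$.
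It does not track $C_d$, and we know of no explicit value in the literature for $d\geq2$.
Our first result uses neither of these tools and gives the perimeter the same constant as the volume.

\begin{theorem}
\label{thm_three}
Every finite set $\B$ of balls in $\R^d$ has a random separated subset $\cS$ with
\[
\vol\B=3^d\,\E\vol\cS,
\qquad
\per\B\leq3^d\,\E\,\per\cS.
\]
In particular, some separated $\cS\subset\B$ satisfies $P(\bigcup\B)\leq3^dP(\bigcup\cS)$.
\end{theorem}

For $d\geq2$ the expectation is needed in the first statement, since by \cite[Example~1.4]{Weigt} a single disjoint subset cannot always control both quantities.

Let $V_d$ and $\Pi_d$ be the least constants such that every finite set $\B$ of balls in $\R^d$ satisfies
\[
\vol\B\leq V_d\max_\cS\vol\cS,
\qquad
\per\B\leq\Pi_d\max_\cS\per\cS,
\]
where $\cS$ runs over the separated subsets of $\B$.
Finding $V_d$ is Rado's covering problem \cite{Rado}, which is open; see \cite{DD} for a survey and \cite{DallAra,XG} for recent work.
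Our main result ties the two constants together.

\begin{theorem}
\label{thm_compare}
For every $d\geq1$ we have
\[
\Pi_d\leq156\,V_d,
\qquad
V_d\leq156\,\Pi_{d+2},
\qquad
V_d\leq624\,d\,\Pi_d.
\]
In particular, $V_{d-2}\lesssim\Pi_d\lesssim V_d$ for $d\geq3$.
\end{theorem}

Thus every upper or lower bound of the form $Cd^ab^d$ for one of the two constants holds for the other with the same $a$ and $b$.
For example, the bound $V_d\gtrsim2.447^d$ from \cite{DD} and Theorem~\ref{thm_three} give
\[
2.447^d\lesssim\Pi_d\leq3^d.
\]
We do not determine the exponential growth rate of $\Pi_d$; by Theorem~\ref{thm_compare} that is the same as determining the rate in Rado's problem.
We also do not know whether $V_d\lesssim\Pi_d$.

Once the selected balls may overlap polynomially many times in $d$, we can find the best constant asymptotically.

\begin{theorem}
\label{thm_overlap}
Let $d\geq2$ and let $1\leq k\leq2^{d-1}$ be an integer.
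Every finite set $\B$ of balls in $\R^d$ has a subset $\cS$ such that no point lies in more than $k$ balls of $\cS$ and
\[
\Bigl(1-\frac{6d}{\sqrt k}\Bigr)\per\B
\leq
\frac{2^{d-1}}k\sum_{S\in\cS}P(S).
\]
The factor $1-6d/\sqrt k$ cannot be replaced by a number larger than $1$.
\end{theorem}

In the applications to maximal functions in \cite{Weigt}, disjointness serves to add up a measure over the selected balls.
For this form of the lemma we obtain the exact constant in every dimension.

\begin{theorem}
\label{thm_measure}
Let $d\geq2$, let $\mu$ be a Borel outer measure on $\R^d$ and let $\B$ be any set of balls with $P(B)\leq\mu(B)$ for all $B\in\B$.
Then
\[
\per\B\leq2^{d-1}\mu\Bigl(\bigcup\B\Bigr),
\]
and the constant $2^{d-1}$ is optimal.
\end{theorem}

This matches the constant $1$ on the line in \cite[Theorem~1.5]{Weigt}.
The closest earlier result in higher dimensions is due to Jog \cite{Jog}, who showed that a union of unit balls with a common point has at most the perimeter of a ball of radius $2$.
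Theorems~\ref{thm_overlap} and~\ref{thm_measure} rest on his solid angle estimate, which we apply at every point and to balls of different sizes.

Theorems~\ref{thm_three} and~\ref{thm_compare} rest on two facts.
Order the balls by decreasing radius and let $v_i$ be the proportion of the volume of $B_i$ that the earlier balls do not cover.
Then
\[
\per\B\leq\sum_iv_iP(B_i),
\qquad
\sum_{j\leq i:\,B_j\cap B_i\neq\emptyset}v_j\leq3^d
\quad\text{for every }i,
\]
see Lemmas~\ref{lem_perimeter} and~\ref{lem_neighbours}.
For congruent balls the first inequality goes back to Kneser \cite{Kneser}, and the second is a direct volume comparison that Xie and Ge use with the same weights \cite{XG}.
The point here is that the second inequality loses nothing when arbitrarily many scales are present.

\section{Further variants}

\subsection{Infinite sets of balls}

As for the volume, infinite sets cost an arbitrarily small increase of the constant.
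A bound on the radii is needed only if the union has infinite perimeter.

\begin{proposition}
\label{pro_infinite}
Let $C>\Pi_d$ and let $\B$ be a set of balls in $\R^d$ which has bounded radii or satisfies $P(\bigcup\B)<\infty$.
Then there is a separated $\cS\subset\B$ with $P(\bigcup\B)\leq CP(\bigcup\cS)$.
\end{proposition}

So $\Pi_d$ is the infimum of the admissible constants in Theorem~\ref{thm_weigt}.
For $d\geq2$ the two assumptions cannot both be dropped, because the balls $B(ne_1,n+1)$, $n\geq1$, are nested and fill a half space.

Scaling might suggest that $3^d$ can be replaced by $3^{d-1}$.
This fails in the plane, even for finite sets.

\begin{example}
Take three mutually tangent closed unit discs and the closed disc of radius $2/\sqrt3-1$ that touches all three.
Any two of these four discs intersect, and therefore $\Pi_2\geq2+2/\sqrt3>3$.
\end{example}

\subsection{Convex bodies}

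Let $K\subset\R^d$ be a compact convex set with nonempty interior and centroid $0$.
A \emph{copy} of $K$ with radius $r>0$ is a set $c+rK$.
For a bounded set $E$ of finite perimeter with outer normal $\nu_E$ put
\[
P_K(E)=\int_{\partial_*E}h_K(\nu_E)\,d\cH^{d-1},
\qquad
h_K(\nu)=\max_{x\in K}x\cdot\nu.
\]
If $K$ is the unit ball then $P_K=P$.
Define $V(K)$ and $\Pi(K)$ like $V_d$ and $\Pi_d$, with copies of $K$ in place of balls and $P_K$ in place of $P$.
Vitali's greedy selection gives $V(K)\leq|2K-K|/|K|$.

\begin{theorem}
\label{thm_convex}
If $K=-K$ then Theorem~\ref{thm_three} holds for copies of $K$ and the perimeter $P_K$, with the same constant $3^d$.
For every $K$ we have
\[
\frac{V(K)}{d\log(2d)}\lesssim\Pi(K)\lesssim\log(2d)\,V(K).
\]
Moreover, every finite set $\B$ of copies of $K$ has a separated subset $\cS$ with $P(\bigcup\B)\leq d\,\Pi(K)P(\bigcup\cS)$.
\end{theorem}

For $Q=[-1,1]^d$ the perimeters $P_Q$ and $P$ agree on finite unions of copies of $Q$.
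Dall'Ara \cite{DallAra} proved $V(Q)\lesssim d\log(2d)\,2^d$, and cutting a cube into $2^d$ congruent cubes gives the first inequality in
\[
2^{d-1}\leq\Pi(Q)\lesssim d\log^2(2d)\,2^d.
\]
Hence the growth rate for axis-parallel cubes is exactly $2$.

\section{Superlevelsets of uncentered maximal functions}

For a Radon measure $\mu$ on $\R^d$ with $d\geq2$ let
\[
\M_1\mu(x)=\sup_{\text{open ball }B\ni x}\frac{\mu(B)}{P(B)}.
\]
Up to normalization this is the uncentered fractional maximal function of order $1$.
The set $\{\M_1\mu>\lambda\}$ is the union of the open balls with $P(B)<\mu(B)/\lambda$, so Theorem~\ref{thm_measure} gives a sharp weak type inequality for the perimeter.

\begin{corollary}
For every $\lambda>0$ we have
\[
\lambda P(\{\M_1\mu>\lambda\})\leq2^{d-1}\mu(\{\M_1\mu>\lambda\}),
\]
with equality if $\mu$ is a point mass.
\end{corollary}

The next estimate arises in the study of the maximal function of a characteristic function.
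It appears with an unspecified dimensional constant in \cite[Proposition~5.3]{WeigtChar} and \cite[Section~3.3]{Weigt}.

\begin{corollary}
Let $d\geq2$ and $0<\lambda<1/2$, let $E\subset\R^d$ have locally finite perimeter and let $\B$ be a set of balls $B$ with $\lambda|B|<|E\cap B|\leq|B|/2$.
Then
\[
\per\B\leq\sqrt{2\pi d}\;2^{d-1}\lambda^{-\frac{d-1}d}\,\cH^{d-1}\Bigl(\partial_*E\cap\bigcup\B\Bigr).
\]
\end{corollary}

\begin{proof}
Let $\omega_d$ be the volume of the unit ball.
For a ball $B$ of radius $r$ with $|E\cap B|\leq|B|/2$, the sharp relative isoperimetric inequality \cite[Section~5.2]{Mazya} reads
\[
\cH^{d-1}(\partial_*E\cap B)\geq\omega_{d-1}r^{d-1}\bigl(2|E\cap B|/|B|\bigr)^{\frac{d-1}d}.
\]
The logarithmic convexity of the Gamma function gives $d\omega_d\leq\sqrt{2\pi d}\,\omega_{d-1}$.
So Theorem~\ref{thm_measure} applies with $\mu(A)=\sqrt{2\pi d}\,\lambda^{-(d-1)/d}\cH^{d-1}(\partial_*E\cap A)$.
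\end{proof}

This constant is optimal up to the factor $\sqrt{2\pi d}$.
To see this, let $E$ be a ball of radius slightly larger than $\lambda^{1/d}$, let $\B$ consist of the unit balls that contain $E$, and let $\lambda\to0$.

\section{Proofs of the main results}

We use standard facts about sets of finite perimeter from \cite[Chapter~5]{EG} and \cite{Maggi}.
On all measurable sets $P$ agrees with the distributional perimeter, so it is lower semicontinuous under convergence in $L^1_{\mathrm{loc}}$.
For bounded sets $E,F$ of finite perimeter, the formulas for the normals of $E\cup F$ and $E\cap F$ in \cite[Theorem~16.3]{Maggi} and $h_K\geq0$ imply
\begin{equation}
\label{eq_submodular}
P_K(E\cup F)+P_K(E\cap F)\leq P_K(E)+P_K(F).
\end{equation}
If $X$ is an affine vector field that maps $\overline E$ into $K$, then the Gauss--Green theorem gives
\begin{equation}
\label{eq_gauss}
|E|\dive X\leq P_K(E).
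\end{equation}
For $B=c+rK$ and $X(x)=(x-c)/r$ we have $X\cdot\nu_B=h_K(\nu_B)$ almost everywhere on $\partial B$, and therefore
\begin{equation}
\label{eq_copy}
P_K(B)=\frac dr|B|.
\end{equation}

In statements about finite sets we may replace each ball by its closure and discard repetitions.
In Sections~\ref{sec_three} and~\ref{sec_compare} we thus consider distinct copies $B_i=c_i+r_iK$, $i=1,\ldots,n$, with $r_1\geq\ldots\geq r_n$, and we write
\[
U_i=B_1\cup\ldots\cup B_i,
\qquad
U=U_n,
\qquad
E_i=B_i\setminus U_{i-1},
\qquad
v_i=\frac{|E_i|}{|B_i|},
\]
where $U_0=\emptyset$.
The sets $E_i$ partition $U$.
We call a set of indices separated if the corresponding copies are.
Volume and perimeter are additive on finite separated families.

\subsection{Proof of Theorem~\ref{thm_three}}
\label{sec_three}

The first lemma is a calibration argument of the kind familiar from variational mean curvature \cite{BGT}.

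\begin{lemma}
\label{lem_perimeter}
We have
\[
P_K(U)\leq\sum_{i=1}^n\frac d{r_i}|E_i|=\sum_{i=1}^nv_iP_K(B_i).
\]
\end{lemma}

\begin{proof}
By \eqref{eq_gauss} with $X(x)=(x-c_i)/r_i$ we have $P_K(B_i\cap U_{i-1})\geq\frac d{r_i}|B_i\cap U_{i-1}|$.
Together with \eqref{eq_submodular} and \eqref{eq_copy} this yields
\[
P_K(U_i)-P_K(U_{i-1})
\leq P_K(B_i)-P_K(B_i\cap U_{i-1})
\leq\frac d{r_i}|E_i|.
\]
Now sum over $i$.
\end{proof}

\begin{lemma}
\label{lem_neighbours}
Let $z\in\R^d$ and $s,t>0$, and let $J$ be the set of indices $j$ with $r_j\geq s$ and $B_j\cap(z-tK)\neq\emptyset$.
Then
\[
\sum_{j\in J}v_j\leq\frac{|K-(1+t/s)K|}{|K|}.
\]
If $K=-K$ then the right hand side equals $(2+t/s)^d$.
\end{lemma}

\begin{proof}
After a translation and a dilation we have $z=0$ and $s=1$.
For $j\in J$ we have $c_j\in-tK-r_jK$, so $c_j=-(r_j+t)q_j$ for some $q_j\in K$.
The set $F_j=(E_j-c_j)/r_j\subset K$ has volume $v_j|K|$, and its translate
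\[
F_j-(1+t)q_j
\]
is contained in $K-(1+t)K$.
It suffices to show that these translates are pairwise disjoint.

Suppose that $u-(1+t)q_j=u'-(1+t)q_l$ with $u\in F_j$, $u'\in F_l$ and $l<j$ in $J$.
Then $q_j-q_l=(u-u')/(1+t)$ and hence
\begin{align*}
c_j+r_ju-c_l
&=r_ju-(r_j+t)(q_j-q_l)+(r_l-r_j)q_l\\
&=\frac{t(r_j-1)}{1+t}\,u+\frac{r_j+t}{1+t}\,u'+(r_l-r_j)\,q_l.
\end{align*}
The last three coefficients add up to $r_l$, and they are nonnegative because $1\leq r_j\leq r_l$.
Since $u,u',q_l\in K$, convexity gives $c_j+r_ju\in B_l$.
But $c_j+r_ju$ belongs to $E_j$, which is disjoint from $B_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_three} for every $K=-K$]
Lemma~\ref{lem_neighbours} with $z=c_i$ and $s=t=r_i$ shows that
\[
v_i+\sum_{j<i:\,B_j\cap B_i\neq\emptyset}v_j\leq3^d.
\]
We can therefore choose measurable sets $T_1,\ldots,T_n\subset[0,3^d]$ one after the other, such that $T_i$ has length $v_i$ and avoids every $T_j$ with $j<i$ and $B_j\cap B_i\neq\emptyset$.
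Let $\tau$ be uniformly distributed in $[0,3^d]$ and put $\cS=\{B_i:\tau\in T_i\}$.
This set is separated and contains $B_i$ with probability $3^{-d}v_i$.
Thus, by Lemma~\ref{lem_perimeter},
\[
3^d\,\E\vol\cS=\sum_i|E_i|=|U|,
\qquad
3^d\,\E\,P_K\Bigl(\bigcup\cS\Bigr)=\sum_iv_iP_K(B_i)\geq P_K(U).
\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm_compare} and~\ref{thm_convex}}
\label{sec_compare}

Define $W(K)$ like $V(K)$, but using only copies with radii in $[1,2]$.
Then $W(K)\leq V(K)$, and by scaling any interval $[s,2s]$ gives the same constant.
For the unit ball we write $W_d$.
We first bound $V(K)$ and $\Pi(K)$ in terms of $W(K)$, and then bound $W(K)$ by perimeter constants.

A fixed selection of large copies could intersect all the small copies, and these may carry most of the perimeter.
To prevent this we randomize the selection within each scale.

\begin{lemma}
\label{lem_spread}
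Let $T>0$ and let $I$ be a set of indices whose radii lie in an interval $[s,2s]$.
Then there is a random separated $S\subset I$ with $\Prob(i\in S)\leq v_i/T$ for all $i\in I$ and
\[
\E\sum_{i\in S}|B_i|\geq\theta:=\frac1{W(K)+T}\sum_{i\in I}|E_i|.
\]
\end{lemma}

\begin{proof}
Call a separated $S\subset I$ good if $\sum_{i\in S}|B_i|\geq\theta$.
Consider weights $q_S\geq0$ on the good sets which satisfy
\[
q:=\sum_Sq_S\leq1,
\qquad
p_i:=\sum_{S\ni i}q_S\leq\frac{v_i}T\quad\text{for all }i\in I.
\]
By compactness we can choose them with $q$ maximal.
If $\sum_ip_i|B_i|\geq\theta$ then we give the remaining probability $1-q$ to the empty set and are done.

Suppose that $\sum_ip_i|B_i|<\theta$.
This sum is at least $q\theta$, so $q<1$.
Let $I'=\{i\in I:p_i<v_i/T\}$.
Then
\[
\sum_{i\in I\setminus I'}|E_i|=T\sum_{i\in I\setminus I'}p_i|B_i|<T\theta,
\]
and hence $|\bigcup_{i\in I'}B_i|\geq\sum_{i\in I'}|E_i|>W(K)\theta$.
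By the definition of $W(K)$ there is a good set $S\subset I'$.
Increasing $q_S$ slightly preserves all constraints, which contradicts the maximality of $q$.
\end{proof}

In the next proof, sorting the scales into residue classes follows Dall'Ara \cite{DallAra}.
Selecting at random and then deleting conflicts is a standard way to find independent sets, see for example \cite{CH}.

\begin{proposition}
\label{pro_scales}
Let $\sigma>0$ with $K\subset-\sigma K$, let $m\geq0$ be an integer and put $D=|K-(1+2^{-m}\sigma)K|/|K|$.
Then
\[
V(K)\leq2(m+1)(W(K)+2D),
\qquad
\Pi(K)\leq4(m+1)(W(K)+2D).
\]
\end{proposition}

\begin{proof}
Fix $\alpha\in\{0,1\}$ and for $l\in\mathbb Z$ let $I_l=\{i:2^{l-1}<r_i\leq2^l\}$.
Choose a residue class $L\subset\mathbb Z$ modulo $m+1$ with
\[
\sum_{l\in L}\sum_{i\in I_l}r_i^{-\alpha}|E_i|\geq\frac1{m+1}\sum_{i=1}^nr_i^{-\alpha}|E_i|.
\]
For $l\in L$ take independent random sets $S_l\subset I_l$ from Lemma~\ref{lem_spread} with $T=2D$.
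Call $i\in I_l$ blocked if $B_i$ intersects some $B_j$ with $j\in S_{l'}$, where $l'\in L$ and $l'>l$.
Let $S$ consist of the indices in $\bigcup_{l\in L}S_l$ that are not blocked.
Then $S$ is separated.

An index $j$ that can block $i\in I_l$ satisfies $r_j>2^{l+m}\geq2^mr_i$, and $B_j$ intersects $B_i\subset c_i-\sigma r_iK$.
By Lemma~\ref{lem_neighbours} the weights $v_j$ of these indices add up to at most $D$.
Hence $i$ is blocked with probability at most $D/T=1/2$, and this event is independent of $S_l$.
Using $r_i\leq2^l<2r_i$ for $i\in I_l$ we obtain
\begin{align*}
\E\sum_{i\in S}r_i^{-\alpha}|B_i|
&\geq\frac12\sum_{l\in L}2^{-\alpha l}\,\E\sum_{i\in S_l}|B_i|
\geq\frac1{2(W(K)+2D)}\sum_{l\in L}\sum_{i\in I_l}2^{-\alpha l}|E_i|\\
&\geq\frac1{2^{1+\alpha}(m+1)(W(K)+2D)}\sum_{i=1}^nr_i^{-\alpha}|E_i|.
\end{align*}
The case $\alpha=0$ is the bound for $V(K)$.
By \eqref{eq_copy} and Lemma~\ref{lem_perimeter} the case $\alpha=1$ gives the bound for $\Pi(K)$.
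\end{proof}

\begin{lemma}
\label{lem_slab}
For every $K$ we have $W(K)\leq8d\,\Pi(K)$.
\end{lemma}

\begin{proof}
Let all radii lie in $[1,2]$.
Let $x_-,x_+\in K$ have minimal and maximal first coordinates $a_-<0<a_+$, and put $w=a_+-a_-$.
For $l\in\mathbb Z$ let $I_l$ be the set of $i$ with $2wl\leq c_i\cdot e_1<2w(l+1)$.
Then $G_l=\bigcup_{i\in I_l}B_i$ lies in the slab
\[
\{x:b_l\leq x\cdot e_1<b_l+4w\},
\qquad
b_l=2wl+2a_-.
\]
The vector field $X(x)=x_-+\frac{x\cdot e_1-b_l}{4w}(x_+-x_-)$ maps this slab into $K$ and has divergence $1/4$.
By \eqref{eq_gauss} and \eqref{eq_copy} there is a separated $S_l\subset I_l$ with
\[
|G_l|\leq4P_K(G_l)\leq4\Pi(K)\sum_{i\in S_l}P_K(B_i)\leq4d\,\Pi(K)\sum_{i\in S_l}|B_i|.
\]
The sum of $|G_l|$ over the even $l$ or over the odd $l$ is at least $|U|/2$.
Slabs of the same parity are disjoint, so the union of the corresponding sets $S_l$ is separated.
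\end{proof}

For balls the factor $d$ can be avoided by adding two dimensions.
This way of turning volume into surface area is taken from the work of Bezdek and Connelly on the Kneser--Poulsen conjecture \cite{BC}.

\begin{lemma}
\label{lem_lift}
We have $W_d\leq2\Pi_{d+2}$.
\end{lemma}

\begin{proof}
Let $B_1,\ldots,B_n\subset\R^d$ be distinct closed balls with radii in $[1,2]$.
Put $g_i(x)=r_i^2-|x-c_i|^2$ and
\[
\tilde B_i=\{(x,y)\in\R^d\times\R^2:|y|^2\leq g_i(x)\}.
\]
This is the ball with center $(c_i,0)$ and radius $r_i$, so $\tilde B_i$ and $\tilde B_j$ intersect if and only if $B_i$ and $B_j$ do.
With $h=\sqrt{g_i}$, every Borel set $A\subset B_i$ satisfies
\[
\cH^{d+1}\bigl(\partial\tilde B_i\cap(A\times\R^2)\bigr)
=\int_A2\pi h\sqrt{1+|\nabla h|^2}\,dx
=2\pi r_i|A|.
\]
For $i\neq j$ the function $g_i-g_j$ is affine and not identically zero.
Hence the sets
\[
A_i=\{x\in B_i:g_i(x)>g_j(x)\text{ for all }j\neq i\}
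\]
partition $U$ up to a null set.
A point of $\partial\tilde B_i\cap(A_i\times\R^2)$ lies in no other $\tilde B_j$, so it belongs to $\partial_*\bigcup_j\tilde B_j$.
For a suitable separated set $S$ we conclude
\[
2\pi|U|
\leq\sum_i2\pi r_i|A_i|
\leq P\Bigl(\bigcup_i\tilde B_i\Bigr)
\leq\Pi_{d+2}\sum_{i\in S}2\pi r_i|B_i|
\leq4\pi\Pi_{d+2}\sum_{i\in S}|B_i|.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_compare}]
We need a lower bound for $W_d$, for which the simplest case of the spherical code construction in \cite{DD} is enough.
Consider closed unit balls with centers in $B(0,\sqrt2)$.
Finite unions of them have volume arbitrarily close to $|B(0,1+\sqrt2)|$.
The centers of two disjoint ones have negative inner product, and at most $d+1$ vectors in $\R^d$ can have pairwise negative inner products.
Thus $W_d\geq(1+\sqrt2)^d/(d+1)$.

Apply Proposition~\ref{pro_scales} with $\sigma=1$ and $m=2$.
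Since $9/4\leq e^{-0.07}(1+\sqrt2)$, we have
\[
D=(9/4)^d\leq(d+1)e^{-0.07d}\,W_d\leq\frac{e^{-0.93}}{0.07}W_d\leq6W_d.
\]
It follows that $V_d\leq78W_d$ and $\Pi_d\leq156W_d\leq156V_d$.
Lemmas~\ref{lem_lift} and~\ref{lem_slab} now give the other two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_convex}]
The first claim was proved in Section~\ref{sec_three}.
For general $K$ we have Minkowski's inclusion $K\subset-dK$, because the centroid is $0$.
The translates of $K$ that contain $0$ intersect pairwise and cover $K-K$, so $W(K)\geq|K-K|/|K|$.
Apply Proposition~\ref{pro_scales} with $\sigma=d$ and $d^2\leq2^m<2d^2$.
Then
\[
D\leq(1+1/d)^d\,\frac{|K-K|}{|K|}\leq eW(K),
\]
and so both $V(K)$ and $\Pi(K)$ are $\lesssim\log(2d)W(K)$.
The second claim follows from $W(K)\leq V(K)$ and Lemma~\ref{lem_slab}.

For the last claim let $B(z,\rho)$ be a largest ball in $K$.
We have $h_K(\nu)\geq z\cdot\nu+\rho$ for unit vectors $\nu$, and $\nu_U$ has integral zero.
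Hence $\rho P(U)\leq P_K(U)$.
The sets $\{x\in K:\dist(x,\partial K)>t\}$ are convex subsets of $K$, so they have perimeter at most $P(K)$, and the coarea formula gives $|K|\leq\rho P(K)$.
By \eqref{eq_copy} this means $P_K(B)\leq d\rho P(B)$ for every copy $B$.
Insert these two inequalities into the definition of $\Pi(K)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro_infinite}}

Let $\B$ be any set of balls and let $G$ be the union of their interiors.
At every point of $\bigcup\B$ the set $G$ has lower density at least $1/2$, so $\bigcup\B\setminus G$ is a null set by the Lebesgue density theorem.
Countably many of the interiors cover $G$, and lower semicontinuity yields
\begin{equation}
\label{eq_finite}
\per\B\leq\sup\Bigl\{\per\cC:\cC\subset\B\text{ finite}\Bigr\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro_infinite}]
For $\cC\subset\B$ let $m(\cC)$ be the supremum of $\sum_{S\in\cS}P(S)$ over the finite separated sets $\cS\subset\cC$.
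Then $m$ is subadditive, and $P(\bigcup\B)\leq\Pi_dm(\B)$ by \eqref{eq_finite}.
This settles the case $P(\bigcup\B)<\infty$.

In the remaining case the radii are bounded and $m(\B)=\infty$.
Let $\cC\subset\B$ with $m(\cC)=\infty$.
Since the perimeters of the single balls are bounded, some finite separated subset of $\cC$ splits into two parts, each of total perimeter at least $1$.
Let $3\delta>0$ be the distance between the unions of the two parts.
The balls of $\cC$ that have distance less than $\delta$ from both unions have diameter at least $\delta$ and lie in a bounded set, so $m$ is finite on them.
By subadditivity one of the two parts, call it $\cT$, has the property that
\[
\cC'=\Bigl\{B\in\cC:\dist\Bigl(B,\bigcup\cT\Bigr)\geq\delta\Bigr\}
\]
satisfies $m(\cC')=\infty$.

Start with $\cC=\B$, repeat this step with $\cC'$ in place of $\cC$ indefinitely, and let $\cS$ be the union of all the sets $\cT$ obtained.
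Each ball of $\cS$ has positive distance from the union of the others.
Hence $\cS$ is separated and $P(\bigcup\cS)\geq\sum_{S\in\cS}P(S)=\infty$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm_overlap} and~\ref{thm_measure}}

We now weight each ball by the exposed proportion of its boundary.
The Jacobian estimate in the following proof is the one from \cite[Section~3]{Jog}.

\begin{lemma}
\label{lem_angle}
Let $d\geq2$, let $B_1,\ldots,B_n\subset\R^d$ be distinct closed balls with union $U$, and put
\[
\Sigma_i=\partial B_i\setminus\bigcup_{j\neq i}B_j,
\qquad
w_i=\frac{\cH^{d-1}(\Sigma_i)}{P(B_i)}\in[0,1].
\]
Then $P(U)\leq\sum_iw_iP(B_i)$, and $\sum_{i:\,x\in B_i}w_i\leq2^{d-1}$ for every $x\in\R^d$.
\end{lemma}

\begin{proof}
Every point of $\partial U$ lies in some $\Sigma_i$ or on two distinct spheres, and two distinct spheres meet in an $\cH^{d-1}$-null set.
This proves the first claim.

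For the second claim assume $x=0$ and let $\phi(y)=y/|y|$.
We consider only indices $i$ with $0\in B_i$.
The sets $\Theta_i=\phi(\Sigma_i\setminus\{0\})$ are pairwise disjoint.
Indeed, if $y\in\Sigma_i$ and $y'\in\Sigma_j$ lie on the same ray from $0$ and $|y|\leq|y'|$, then $y\in B_j$ by convexity, which forces $i=j$.

By strict convexity $\phi$ is injective on $\partial B_i\setminus\{0\}$.
Its Jacobian there is $|y\cdot\nu|/|y|^d$, where $\nu$ is the outer normal of $B_i$ at $y$.
If $r_i$ is the radius of $B_i$, then the center is $y-r_i\nu$, and $0\in B_i$ means $|y|^2\leq2r_i\,y\cdot\nu$.
As $|y|\leq2r_i$ and $d\geq2$, we get
\[
\frac{y\cdot\nu}{|y|^d}\geq\frac1{2r_i|y|^{d-2}}\geq(2r_i)^{1-d}.
\]
By the area formula $\Theta_i$ covers at least the proportion $2^{1-d}w_i$ of the unit sphere.
These proportions add up to at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_measure}]
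By \eqref{eq_finite} it suffices to consider finitely many balls $B_i\in\B$ with distinct closures.
Lemma~\ref{lem_angle}, applied to the closures, gives
\[
P\Bigl(\bigcup_iB_i\Bigr)
\leq\sum_iw_i\mu(B_i)
=\int\sum_iw_i1_{B_i}\,d\mu
\leq2^{d-1}\mu\Bigl(\bigcup\B\Bigr).
\]
The closed unit balls that contain $0$ fill a ball of radius $2$.
They give equality if $\mu$ is a point mass of weight $P(B(0,1))$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_overlap}]
The last claim follows from \eqref{eq_finite} applied to the closed unit balls that contain $0$, since at most $k$ of them can be selected.

For the inequality put $\varepsilon=3d/\sqrt k$.
We may assume $\varepsilon<1/2$, as otherwise the left hand side is not positive.
Let $B_1,\ldots,B_n$ be distinct closed balls with nonincreasing radii, and let $w_i$ be as in Lemma~\ref{lem_angle}.
Mark each index $i$ independently with probability
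\[
p_i=(1-\varepsilon)k2^{1-d}w_i\leq1.
\]
By the lemma,
\begin{equation}
\label{eq_load}
\sum_{j:\,x\in B_j}p_j\leq(1-\varepsilon)k
\qquad\text{for all }x\in\R^d.
\end{equation}
Call $i$ blocked if some point of $B_i$ lies in $B_j$ for at least $k$ marked indices $j<i$.
Let $\cS$ consist of the balls whose index is marked and not blocked.
No point lies in $k+1$ balls of $\cS$, since the last of them would be blocked.

We claim that each $i$ is blocked with probability at most $\varepsilon$.
This event is independent of the mark of $i$, so the claim implies
\[
\E\sum_{S\in\cS}P(S)
\geq(1-\varepsilon)\sum_ip_iP(B_i)
\geq(1-2\varepsilon)k2^{1-d}\per\B,
\]
which proves the theorem.

To prove the claim, normalize so that $B_i$ is the closed unit ball, and let $J$ be the set of $j<i$ with $B_j\cap B_i\neq\emptyset$.
A maximal set of points of $2B_i$ with mutual distances larger than $1$ has at most $5^d$ elements.
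Every $B_j$ with $j\in J$ contains a closed unit ball centered in $2B_i$, and hence one of these points.
By \eqref{eq_load} we get
\begin{equation}
\label{eq_total}
1+\sum_{j\in J}p_j\leq1+5^dk\leq10^d.
\end{equation}

Call $A\subset J$ admissible if $B_i\cap\bigcap_{j\in A}B_j$ is nonempty, and let $z_A$ be the unique point of least norm in this convex set.
Every admissible $A$ has a subset $A'$ with at most $d$ elements and $z_{A'}=z_A$.
Indeed, the convex sets $\{x:|x|<|z_A|\}$, $B_i$ and $B_j$, $j\in A$, have empty intersection.
By Helly's theorem some $d+1$ or fewer of them have empty intersection.
The first set is among these because all the others contain $z_A$, and we let $A'$ consist of the indices from $A$ that occur.

Consequently, if $i$ is blocked then there is an admissible set $A'$ of at most $d$ indices, all marked, such that the number $N_{A'}$ of marked $j\in J\setminus A'$ with $z_{A'}\in B_j$ is at least $k-d$.
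For fixed $A'$ this number is independent of the marks in $A'$, and \eqref{eq_load} gives
\[
\E(1-\varepsilon)^{-N_{A'}}
\leq\prod_{j:\,z_{A'}\in B_j}\Bigl(1+\frac{\varepsilon p_j}{1-\varepsilon}\Bigr)
\leq e^{\varepsilon k}.
\]
By Markov's inequality and $\log(1-\varepsilon)\leq-\varepsilon-\varepsilon^2/2$ we obtain
\[
\Prob(N_{A'}\geq k-d)\leq(1-\varepsilon)^{k-d}e^{\varepsilon k}\leq2^de^{-\varepsilon^2k/2}=2^de^{-9d^2/2}.
\]
By \eqref{eq_total} the products $\prod_{j\in A'}p_j$, taken over all $A'\subset J$ with at most $d$ elements, add up to at most $10^{d^2}$.
So $i$ is blocked with probability at most
\[
10^{d^2}2^de^{-9d^2/2}\leq(20e^{-9/2})^{d^2}\leq4^{-d^2}\leq k^{-1/2}\leq\varepsilon.
\qedhere
\]
\end{proof}

\end{document}
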